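# Short proofs of Labbé's theorems on Wang shifts coded by toral rotations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Labbé proved that a polygonal coding of a $\mathbb Z^2$-rotation of a torus is a proper minimal subshift of the Jeandel–Rao Wang shift, and he determined its dynamics. He also proved that a second such coding equals a Wang shift with 19 tiles, so that its partition is a Markov partition. We give short, self-contained proofs of both theorems. They use no substitutions and no computer calculations.

## 1. Statements and earlier work

Put
$$\varphi=\tfrac{1+\sqrt5}{2},\qquad \beta=\varphi^{-1}=\varphi-1,\qquad \alpha=\varphi^{-2}=1-\beta .$$
A *Wang tile* is a quadruple of colours (right, top, left, bottom). The *Wang shift* of a tile set consists of the maps from $\mathbb Z^2$ to the set in which adjacent tiles agree along their common edge.

Let $\mathbb Z^2$ act on a torus $\mathbb T=\mathbb R^2/\Gamma$ by $R^np=p+\rho n$. Let $\mathcal P=(P_\tau)$ be a *topological partition*: finitely many disjoint open sets, called atoms, whose closures cover $\mathbb T$. For a configuration $w=(w_n)_{n\in\mathbb Z^2}$ of labels put
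$$D_k(w)=\bigcap_{\|n\|\le k}R^{-n}P_{w_n},\qquad X=\{w: D_k(w)\neq\varnothing\text{ for all }k\}.$$
The set $X$ is compact and invariant under the shift $\sigma$. Consider the following properties.

1. $X$ is minimal and aperiodic.
2. $\mathcal P$ gives a symbolic representation: for $w\in X$, the set $\bigcap_k\overline{D_k(w)}$ is a single point $f(w)$.
3. The map $f:X\to\mathbb T$ is the maximal equicontinuous factor of $X$.
4. The set of fibre cardinalities of $f$ is $\{1,2,8\}$.
5. $X$ is strictly ergodic, and $f$ is a measure-theoretic isomorphism onto $(\mathbb T,R)$ with Haar measure.

The two theorems are as follows. The tiles and partitions are written out in Sections 3 and 4.

**Theorem 1** (Labbé [1, Theorem 1]). *Let $\Gamma=\langle(\varphi,0),(1,\varphi+3)\rangle_{\mathbb Z}$, $\rho=1$ and $\mathcal P=\mathcal P_0$. Then properties 1–5 hold, and $X$ is a proper subshift of the Jeandel–Rao Wang shift $\Omega_0$.*

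**Theorem 2** (Labbé [1, Theorem 2]). *Let $\Gamma=\mathbb Z^2$, $\rho=\alpha$ and $\mathcal P=\mathcal P_{\mathcal U}$. Then properties 1–5 hold, and $X$ equals the Wang shift $\Omega_{\mathcal U}$. In particular $X$ is of finite type, so $\mathcal P_{\mathcal U}$ is a Markov partition.*

### Earlier proofs

The proofs in [1] develop a general theory of codings over several sections and then import two results.

- The inequality $X\ne\Omega_0$ comes from the non-minimality of $\Omega_0$. This is proved in [2], as part of a computer-aided analysis of its substitutive structure in twelve steps.
- The inclusion $\Omega_{\mathcal U}\subseteq X$ comes from the minimality of $\Omega_{\mathcal U}$. This is proved in [3] by two desubstitutions, with some lemmas checked in Sage.

The main step of the fibre count is left to the reader in [1]. The singular Jeandel–Rao configurations are studied further in [4].

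The later accounts [5, 6] also work through self-similarity. So does the analogue of Theorem 2 for the metallic mean tiles [7], which imports minimality. Kari, Labbé and Mostert [8] recently gave a short proof of non-periodicity for tile sets with stripes, by deriving a quadratic equation for the stripe densities. That criterion does not identify the tilings or give minimality. Akiyama, Hamada and Ito [9] construct other aperiodic tile sets from Ammann bars, also without using self-similarity.

### What is new

Only the proofs are new.

- **Theorem 1 (Sections 2 and 3).** We list all elements of $X$ at the outset, as pairs (point, sector). Properties 1–5 then take a few lines each. The fibre count follows from the fact that six determinants are units of $\mathbb Z[\varphi]$. The lemma that defines $f$ also proves $X\neq\Omega_0$, so [2] is not needed.
- **Theorem 2 (Sections 2 and 4).** We show directly that every tiling, singular or not, belongs to $X$. The argument takes about a page and replaces [3]. The minimality of $\Omega_{\mathcal U}$ becomes a consequence. I know of no earlier proof of it that avoids substitutions.

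Several ideas are borrowed. Approaching a singular point from a direction appears in [1] and, for Penrose tilings, in [10]. Sliding along a fault line appears in [2]. Averaging labels goes back to Kari [11]. Floor functions as colours, and row averages as torus coordinates, are used in [7]. The density equation in Step 1 of Section 4.2 is of the kind found in [8]. Steps 2–4 there lead from the densities to the full classification.

We use only textbook facts: density of irrational rotation orbits, basic properties of compact groups and Haar measure, Baire's theorem, and the existence of a Banach limit.

## 2. Points and sectors

In both theorems $\rho\mathbb Z^2\oplus\Gamma=\mathbb Z[\varphi]^2$. Hence $R$ is free, and the orbit of $p$ lifts to the dense set $p+\mathbb Z[\varphi]^2$. We shall check in each case that there are four linear forms on $\mathbb R^2$ with the following properties.

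- **(H1)** Any two of the forms define a linear automorphism of $\mathbb R^2$ that maps $\mathbb Z[\varphi]^2$ onto itself. Equivalently, their coefficients lie in $\mathbb Z[\varphi]$ and the six determinants are units.
- **(H2)** The boundaries of the atoms lie in finitely many segments. Each segment is on a line $\ell=c$, where $\ell$ is one of the forms and $c\in\mathbb Z[\varphi]$. For each form, some such segment has two different atoms on its two sides.
- **(H3)** The closure of one atom is a triangle embedded in $\mathbb T$.

**Proposition 3.** *Conditions (H1)–(H3) imply properties 1–5.*

Call $p\in\mathbb T$ a *position* of $w$ on $H\subseteq\mathbb Z^2$ if $R^np\in\overline{P_{w_n}}$ for all $n\in H$. When $H$ is not mentioned, it is $\mathbb Z^2$.

**Lemma 4.** *A configuration has at most one position on each of the half-planes $\{n_2\geq0\}$ and $\{n_2\le0\}$.*

*Proof.* Let $H$ be either half-plane. The closure of $\rho H$ in $\mathbb T$ is a closed subsemigroup of a compact group, hence a subgroup. It therefore contains $\rho\mathbb Z^2$ and equals $\mathbb T$.

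Let $p$ and $p+q$ be positions of $w$ on $H$, and let $P_\tau$ be the triangular atom. If $n\in H$ and $R^np\in P_\tau$, then $w_n=\tau$, and so $R^np+q\in\overline{P_\tau}$. By density, $\overline{P_\tau}+q\subseteq\overline{P_\tau}$. In the plane, this says that the triangle translated by $q$ lies inside one of its disjoint $\Gamma$-translates. Hence $q\in\Gamma$. ∎

Say that a form $\ell$ is *singular* at $p$ if $\ell(p)\in\mathbb Z[\varphi]$. This depends only on the orbit of $p$. The *sectors* at $p$ are the components of the plane after the kernels of the singular forms are removed.

By (H1), if two forms are singular at $p$, then $p\in\mathbb Z[\varphi]^2$ and all four are singular. So the number of singular forms is $0$, $1$ or $4$, and the number of sectors is $1$, $2$ or $8$. All three cases occur. Call $p$ *generic* if no form is singular. The generic points form an invariant Borel set $G$ of full Haar measure.

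Let $S$ be a sector at $p$ and let $n\in\mathbb Z^2$. By (H2), the points $R^np+\xi$, with $\xi\in S$ small enough, form a connected set that meets no boundary. They lie in one atom, whose label we call $c(p,S)_n$. For generic $p$ we write $c(p)$; this is the ordinary coding of the orbit.

**Lemma 5.** *The map $(p,S)\mapsto c(p,S)$ is a bijection onto $X$, and $p$ is the unique position of $c(p,S)$. The set $c(G)$ is dense in $X$.*

*Proof.* By construction $c(p,S)$ lies in $X$ and has position $p$. The position is unique by Lemma 4.

Let $w\in X$. Choose a generic point $p_k$ in each open set $D_k(w)$. Then $c(p_k)\to w$, which proves density. Along a subsequence, $p_k=p+\xi_k$ with $\xi_k\to0$. Since $p_k$ is generic, no form singular at $p$ vanishes on $\xi_k$. So infinitely many $\xi_k$ lie in one sector $S$, and $w=c(p,S)$.

Two different sectors at $p$ lie on opposite sides of the kernel of some singular form $\ell$. Take another of the forms, $\ell'$. In the coordinates $(\ell,\ell')$, the lifted orbit of $p$ is $\mathbb Z[\varphi]\times(\ell'(p)+\mathbb Z[\varphi])$. It is therefore dense in the segment that (H2) provides for $\ell$. At an orbit point inside that segment, the two sectors give different labels. ∎

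*Proof of Proposition 3.*

*Properties 2 and 4.* The set $\bigcap_k\overline{D_k(w)}$ is nonempty by compactness and consists of positions of $w$. So it is one point, and $f(c(p,S))=p$. The map $f$ is onto and equivariant. It is continuous because its graph, the relation "$p$ is a position of $w$", is closed. Its fibre over $p$ is in bijection with the sectors at $p$.

*Property 1.* A period of $w$ fixes $f(w)$, so it is zero. A nonempty closed invariant subset of $X$ maps onto $\mathbb T$, because $R$ is minimal. It therefore contains the dense set $c(G)$.

*Property 3.* The action $R$ is by isometries, so it is equicontinuous. Let $\pi$ be any factor map from $X$ onto an equicontinuous system, and suppose $f(w)=f(w')$. Choose $n_k$ with $R^{n_k}f(w)\to q\in G$. Both $\sigma^{n_k}w$ and $\sigma^{n_k}w'$ tend to $c(q)$, the only point over $q$. Equicontinuity forces $\pi(w)=\pi(w')$. Since $f$ is a quotient map, $\pi$ factors uniquely and continuously through $f$.

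*Property 5.* Let $\lambda$ be Haar measure. The map $f:c(G)\to G$ is an equivariant bijection with Borel inverse $c$, so $c_*\lambda$ is invariant. If $\nu$ is any invariant probability measure on $X$, then $f_*\nu$ is invariant under a dense subgroup of $\mathbb T$, and so equals $\lambda$. Thus $\nu$ is carried by $f^{-1}(G)=c(G)$, and $\nu=c_*\lambda$. ∎

Wang shifts are closed and $c(G)$ is dense. So $X$ lies in the Wang shift of its labels as soon as
$$\operatorname{right}(p)=\operatorname{left}(R^{(1,0)}p),\qquad \operatorname{top}(p)=\operatorname{bottom}(R^{(0,1)}p)\qquad(p\in G).\tag{1}$$
Here the colours of a point are those of the tile labelling its atom.

## 3. Proof of Theorem 1

The Jeandel–Rao tiles [12] are:

| tile | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| right | 2 | 2 | 1 | 1 | 3 | 0 | 0 | 3 | 0 | 1 | 3 |
| top | 4 | 2 | 1 | 2 | 1 | 1 | 0 | 1 | 2 | 2 | 3 |
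| left | 2 | 2 | 3 | 3 | 3 | 3 | 0 | 0 | 1 | 1 | 1 |
| bottom | 1 | 0 | 1 | 2 | 3 | 1 | 1 | 2 | 2 | 4 | 2 |

To describe $\mathcal P_0$, put $g=\varphi x$ and $h=\varphi^2x$, and let $\mathrm I=(0,\beta)$, $\mathrm{II}=(\beta,1)$, $\mathrm{III}=(1,\varphi)$. Let $s(x)$ be the $\varphi$-periodic sawtooth that rises linearly from $0$ to $1$ on each of these intervals. It equals $g$, $h-\varphi$ and $g-\varphi$ on them, respectively. Put $r(x)=\varphi+2+s(x-1)$, so that $r=3+g$ on II and $r=2+g$ on III.

Translation by $(1,\varphi+3)$ carries the graph of $s-1$ to the graph of $r$. So the region between these graphs, over $0<x<\varphi$, is a fundamental domain up to its boundary.

We list the atoms met by a vertical line, from bottom to top, writing each label between the heights that bound it. Every line begins with
$$s-1\ \ \boxed6\ \ 0\ \ \boxed0\ \ s\ \ \boxed1\ \ 1\ \ \boxed9\ \ 1+s,$$
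and continues with
$$\begin{array}{ll}
\mathrm I:&1+s\ \ \boxed{10}\ \ 1+h\ \ \boxed7\ \ 2+g\ \ \boxed4\ \ 2+h\ \ \boxed2\ \ \varphi^2+g\ \ \boxed5\ \ r,\\[3pt]
\mathrm{II}:&1+s\ \ \boxed8\ \ 1+g\ \ \boxed{10}\ \ 1+h\ \ \boxed7\ \ 2+g\ \ \boxed4\ \ 2+h\ \ \boxed5\ \ r,\\[3pt]
\mathrm{III}:&1+s\ \ \boxed3\ \ h-\beta\ \ \boxed8\ \ 1+g\ \ \boxed7\ \ r.
\end{array}$$
This is the partition of [1], with the three triangles of atom 6 moved from the top to the bottom by elements of $\Gamma$.

**Properties 1–5.** Take the forms $x$, $y$, $y-\varphi x$ and $y-\varphi^2x$. Up to sign their determinants are $1$, $\varphi$ or $\varphi^2$, which gives (H1). The lists give (H2), since atom 0 already has edges in all four directions. Atom 10 is the triangle with vertices $(0,1)$, $(1,\varphi+1)$, $(1,\varphi+2)$, which gives (H3). So Proposition 3 applies.

**The inclusion $X\subseteq\Omega_0$.** We check (1) by reading off the heights at which each colour occurs. For top and bottom colours they are:

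| colour | on top | on the bottom |
|---|---|---|
| 0 | $(s-1,\ 0)$ | $(s,\ 1)$ |
| 2 | $(s,\ 1+g)$ | $(1+s,\ 2+g)$ |
| 3 (over I and II only) | $(1+g,\ 1+h)$ | $(2+g,\ 2+h)$ |
| 4 | $(0,\ s)$ | $(1,\ 1+s)$ |

In each row, the second interval is the first one raised by $1$. Colour 1 occupies the complement in both columns. This proves the second identity in (1).

For right and left colours, colour 2 occupies the strip $0<y<1$ in both cases. Colours 1 and 3 occur as follows:

| colour | on the right | on the left |
|---|---|---|
| 1 | I: $(1,\ 1+g)\cup(2+h,\ \varphi^2+g)$ | III: $(1,\ g-\beta)\cup(h-\beta,\ 1+g)$ |
| 3 | I: $(1+g,\ 2+h)$ | III: $(g-\beta,\ h-\beta)$ |
| 1 | II, III: $(1,\ h-\beta)$ | I, II: $(1,\ 1+h)$ |
| 3 | II, III: $(1+g,\ \varphi+2+s)$ | I, II: $(2+g,\ r)$ |

The map $x\mapsto x+1 \bmod\varphi$ sends I to III and replaces $(g,h)$ by $(g+\varphi,h+\varphi^2)$. It sends $(\beta,\varphi)$ to $(0,1)$ and replaces $(g,h)$ by $(g-1,h-\varphi)$. Also $r(x+1)=\varphi+2+s(x)$. Since $\varphi-\beta=1$ and $\varphi^2-\beta=2$, these substitutions turn each entry of the last column into the entry beside it. Colour 0 occupies the complement. This proves (1).

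**The inclusion is strict.** Choose different $x,x'\in(0,\varphi)\setminus\mathbb Z[\varphi]$. At $p=(x,0)$ and at $p'=(x',0)$, the upper half-plane $S$ is a sector. In both $c(p,S)$ and $c(p',S)$, row $0$ consists entirely of tile 0.

Let $w$ agree with $c(p,S)$ on $\{n_2\ge0\}$ and with $c(p',S)$ on $\{n_2\le0\}$. Then $w\in\Omega_0$. By Lemma 4, a position of $w$ would equal both $p$ and $p'$. So $w$ has no position, and $w\notin X$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

### 4.1 The tiles as integer parts

To a point $(x,y)$ of the open unit square attach the integers
$$a'=-\lfloor x-\alpha\rfloor,\qquad a=\lfloor x+\alpha\rfloor,\qquad b=\lfloor y+\alpha\rfloor,$$
$$e'=\lfloor x+y-\alpha\rfloor,\qquad e=\lfloor x+y\rfloor,\qquad d'=\lfloor\varphi x+y-\beta\rfloor,\qquad d=\lfloor\varphi x+y\rfloor .$$
The integer $d$ is used only when $a=0$, that is, when $\varphi x<1$. Thus $a,b,d,e\in\{0,1\}$.

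For given values of these integers, the corresponding open *cell* is the set on which the *remainders*
$$\begin{gathered}x-\alpha+a',\quad x,\quad x+\alpha-a,\qquad y,\quad y+\alpha-b,\\ U'=x+y-\alpha-e',\quad U=x+y-e,\\ V'=\varphi x+y-\beta-d',\quad V=\varphi x+y-d\end{gathered}\tag{2}$$
all lie in $(0,1)$. We omit $V$ when $a=1$. Give each nonempty cell the following tile.

| | right | top | left | bottom |
|---|---|---|---|---|
| $a=0$ | $(0,b,e,d)$ | $(0,\ e-b,\ d'+1-b)$ | $(a',b,e',d')$ | $(0,e',d)$ |
| $a=1$ | $(1,b,e-1,d'-1)$ | $(1,\ e-b)$ | $(a',b,e',d')$ | $(1,e')$ |

We have $\varphi\alpha=\beta$, $\varphi=1+\beta$ and $\alpha=1-\beta$. It follows that the right colour of $(x,y)$ is the left colour of $(x+\alpha-a,y)$, and that its top colour is the bottom colour of $(x,y+\alpha-b)$. So (1) holds.

To list the cells, note that the six chords
$$x+y=\alpha,\quad\varphi x+y=\beta,\quad\varphi x+y=1,\quad x+y=1,\quad\varphi x+y=\varphi,\quad x+y=1+\alpha$$
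do not cross inside the square. They cut it, in this order, into seven bands. The lines $x=\alpha$, $x=\beta$ and $y=\beta$ cut it into six rectangles. Each rectangle meets the bands from its lower left corner to its upper right corner.

Name the colours as follows:
$$\begin{array}{llll}
\mathsf A=(1,0,0,-1)&\mathsf B=(1,0,-1,-1)&\mathsf C=(0,0,1,1)&\mathsf D=(0,1,0,0)\\
\mathsf E=(0,0,0,1)&\mathsf F=(1,1,0,0)&\mathsf G=(1,0,0,0)&\mathsf H=(0,1,1,1)\\
\mathsf I=(0,0,0,0)&\mathsf J=(0,1,0,1)&\mathsf K=(0,0,0)&\mathsf L=(1,1)\\
\mathsf M=(0,-1,0)&\mathsf N=(0,1,1)&\mathsf O=(1,0)&\mathsf P=(0,0,1).
\end{array}$$
The next table has one column per band. Its first four rows give the integers on that band. Its last six rows give the tiles in each rectangle $(a',a,b)$.

| band | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| $e'$ | −1 | 0 | 0 | 0 | 0 | 0 | 1 |
| $d'$ | −1 | −1 | 0 | 0 | 0 | 1 | 1 |
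| $d$ (if $a=0$) | 0 | 0 | 0 | 1 | 1 | 1 | 1 |
| $e$ | 0 | 0 | 0 | 0 | 1 | 1 | 1 |
| $(1,0,0)$ | IKBM | IKAK | IPGK | EPGP | | | |
| $(0,0,0)$ | | | IPIK | EPIP | CNIP | | |
| $(0,1,0)$ | | | | BOIO | ALIO | GLEO | GLCL |
| $(1,0,1)$ | | | DMFK | JMFP | HKFP | | |
| $(0,0,1)$ | | | | | HKDP | HPJP | HPHN |
| $(0,1,1)$ | | | | | | FOJO | FOHL |

These are exactly the 19 tiles of Labbé's set $\mathcal U$. We take the 19 cells as the partition $\mathcal P_{\mathcal U}$; Section 4.3 shows that this agrees with the definition in [1] up to the choice of origin. By (1), $X\subseteq\Omega_{\mathcal U}$.

The forms $x$, $y$, $x+y$ and $\varphi x+y$ have determinants $1$, $\varphi$ or $\beta$ up to sign, which gives (H1). The nine lines above and the sides of the square give (H2). Band 0 is a triangle, which gives (H3). So properties 1–5 hold, and it remains to prove $\Omega_{\mathcal U}\subseteq X$.

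### 4.2 Every tiling is a coding

Let $w\in\Omega_{\mathcal U}$. Each site $(m,n)$ carries the integers of its tile. The colours show that $a=a_m$ depends only on the column, that $b=b_n$ depends only on the row, and that $a'=a_{m-1}$. The other matching rules are
$$e'(m+1,n)=e(m,n)-a_m,\qquad e'(m,n+1)=e(m,n)-b_n,\tag{3}$$
$$\begin{aligned}&d'(m+1,n)=d'(m,n)-1&&\text{if }a_m=1,\\ &d'(m+1,n)=d(m,n),\qquad d(m,n+1)=d'(m,n)+1-b_n&&\text{if }a_m=0.\end{aligned}\tag{4}$$

**Step 1: averaging produces an orbit.** Fix a Banach limit $\mathbb E$: a positive, linear, shift-invariant functional on bounded sequences $\mathbb Z\to\mathbb R$, with $\mathbb E1=1$. A subscript shows the variable being averaged. Put
$$x_m=\mathbb E_n\,e(m,n),\qquad y_n=\mathbb E_m\,e(m,n),\qquad\theta=\mathbb E_n\,b_n .$$
All these numbers lie in $[0,1]$. Computing $e'(m+1,n+1)$ in two ways from (3) gives
$$e(m,n+1)-a_m=e(m+1,n)-b_n .$$
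Averaging over $n$ gives $x_{m+1}=x_m+\theta-a_m$, and hence $\mathbb E_m a_m=\theta$. Averaging over $m$ instead gives $y_{n+1}=y_n+\theta-b_n$.

By (4), the bounded sequence $m\mapsto\mathbb E_n\,d'(m,n)$ has increment $-1$ when $a_m=1$ and $1-\theta$ when $a_m=0$. Its mean increment is zero, so $(1-\theta)^2=\theta$. Therefore $\theta=\alpha$, and
$$x_{m+1}=x_m+\alpha-a_m,\qquad y_{n+1}=y_n+\alpha-b_n .\tag{5}$$
In particular $(x_m,y_n)$ represents the point $R^{(m,n)}(x_0,y_0)$ of the torus, and the $y_n$ are dense in $[0,1]$.

**Step 2: the remainders form four sequences.** Evaluate the remainders (2) of the tile $w_{(m,n)}$ at the point $(x_m,y_n)$. By (5), the first five are $x_{m-1},x_m,x_{m+1},y_n,y_{n+1}$. For the others, (3)–(5) give
$$\begin{aligned}
&U'(m+1,n)=U(m,n)=U'(m,n+1),\\
&V'(m+1,n)=V'(m,n)&&\text{if }a_m=1,\\
&V'(m+1,n)=V(m,n),\qquad V(m,n+1)=V'(m,n)&&\text{if }a_m=0.
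\end{aligned}$$
So $U$ is constant along antidiagonals, and $V$ is constant along diagonals once the columns with $a_m=1$ are deleted.

To index the remaining columns, put $j(m)=\beta m+x_m-x_0$. This sequence vanishes at $0$, has increments $1-a_m$, and is unbounded in both directions. It therefore maps $\{m:a_m=0\}$ bijectively onto $\mathbb Z$. The identities above say that there are sequences $(u_k)$ and $(v_k)$ with
$$U'(m,n)=u_{m+n},\quad U(m,n)=u_{m+n+1},\quad V'(m,n)=v_{j(m)-n},\quad V(m,n)=v_{j(m)-n+1}.$$
By (2), $u_{k+1}-u_k\equiv\alpha$ and $v_{k+1}-v_k\equiv\beta$ modulo $1$.

**Step 3: all remainders lie in $[0,1]$.** We know this for $x_m$ and $y_n$. Fix $k$. In every row $n$ there are columns $m$ and $m'$, with $a_{m'}=0$, such that
$$u_k-y_n=x_m-e(m,n),\qquad v_k-y_n=\varphi x_{m'}-d(m',n).$$
By (5), $x_{m'}=x_{m'+1}-\alpha\le\beta$. So each right side is a difference of two numbers in $[0,1]$. Thus $u_k$ and $v_k$ are within distance $1$ of every $y_n$. The $y_n$ come arbitrarily close to both $0$ and $1$, so $u_k,v_k\in[0,1]$.

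**Step 4: a small translation moves them into $(0,1)$.** Call a term of one of the sequences $x,y,u,v$ *extreme* if it equals $0$ or $1$. Modulo $1$, each sequence is an orbit of an irrational rotation, so each has at most one extreme term.

Translating all the points $(x_m,y_n)$ by a vector $\xi$ adds
$$\xi_1,\qquad\xi_2,\qquad\xi_1+\xi_2,\qquad\varphi\xi_1+\xi_2$$
to the four sequences of remainders. We claim that some $\xi$ increases every term equal to $0$ and decreases every term equal to $1$. This is clear if there is at most one extreme term in all.

Otherwise two forms are singular at $(x_0,y_0)$, so $(x_0,y_0)\in\mathbb Z[\varphi]^2$ by (H1). Hence $(x_m,y_n)\equiv(\alpha,0)$ modulo $\mathbb Z^2$ at some site $(m,n)$. At that site the four remainders $x-\alpha+a'$, $y$, $U'$ and $V'$ are integers, so they are all the extreme terms. Choose $\xi$ so that $(x_m,y_n)+\xi$ lies in the open cell of the tile $w_{(m,n)}$. This moves all four into $(0,1)$, and proves the claim.

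Now take any finite set of sites. For small $\eta>0$, translation by $\eta\xi$ puts all remainders at these sites in $(0,1)$. That is, at each of these sites, $R^{(m,n)}\big((x_0,y_0)+\eta\xi\big)$ lies in the cell of $w_{(m,n)}$. Every $D_k(w)$ is therefore nonempty, and $w\in X$. This proves Theorem 2. ∎

### 4.3 Agreement with the partition in [1]

In [1] the partition is given by a picture, and $\mathcal U$ is defined from it in such a way that its codings are valid tilings. Any topological partition $(P'_\tau)_{\tau\in\mathcal U}$ with this property is a translate of ours, up to boundaries.

Indeed, by Baire's theorem some point $p$ has an orbit that avoids the boundaries of the $P'_\tau$. Its coding lies in $\Omega_{\mathcal U}=X$, so it has a position $p+q$ with respect to our partition. Density of the orbit gives $\overline{P'_\tau}+q\subseteq\overline{P_\tau}$ for every $\tau$. Equality follows because both families are topological partitions. Translating a partition, or changing it on boundaries, affects neither $X$ nor properties 1–5.

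## References

1. S. Labbé, *Markov partitions for toral $\mathbb Z^2$-rotations featuring Jeandel–Rao Wang shift and model sets*, Ann. H. Lebesgue 4 (2021), 283–324. arXiv:1903.06137.
2. S. Labbé, *Substitutive structure of Jeandel–Rao aperiodic tilings*, Discrete Comput. Geom. 65 (2021), 800–855. arXiv:1808.07768.
3. S. Labbé, *A self-similar aperiodic set of 19 Wang tiles*, Geom. Dedicata 201 (2019), 81–109. arXiv:1802.03265.
4. S. Labbé, C. Mann and J. McLoud-Mann, *Nonexpansive directions in the Jeandel–Rao Wang shift*, arXiv:2206.02414.
5. S. Labbé, *Rauzy induction of polygon partitions and toral $\mathbb Z^2$-rotations*, arXiv:1906.01104.
6. S. Labbé, *Three characterizations of a self-similar aperiodic 2-dimensional subshift*, arXiv:2012.03892.
7. S. Labbé, *Metallic mean Wang tiles II: the dynamics of an aperiodic computer chip*, Forum Math. Sigma 13 (2025), e155. arXiv:2403.03197.
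8. J. Kari, S. Labbé and P. Mostert, *An aperiodic set of Wang tiles for every quadratic irrational*, arXiv:2606.24693.
9. S. Akiyama, T. Hamada and K. Ito, *Revisiting Ammann bars: new aperiodic tile sets*, arXiv:2607.14693.
10. E. A. Robinson, Jr., *The dynamical properties of Penrose tilings*, Trans. Amer. Math. Soc. 348 (1996), 4447–4464.
11. J. Kari, *A small aperiodic set of Wang tiles*, Discrete Math. 160 (1996), 259–264.
12. E. Jeandel and M. Rao, *An aperiodic set of 11 Wang tiles*, Advances in Combinatorics 2021:1.
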